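\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\gxg}{G\times G}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The toric correspondence]
{A short proof of the toric correspondence for stable reductive varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
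\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $G$ be a connected reductive group, with maximal torus $T$ and Weyl
group $W$. Alexeev and Brion \cite{AB} introduced \emph{stable reductive
varieties}, a class of $\gxg$-varieties modelled on the embeddings of $G$
and their degenerations. Their main theorem, the ``toric correspondence'',
classifies the affine ones by their $\diag T$-fixed points. These form a
stable toric variety in the sense of \cite{Al}, on which $W$ acts. The
purpose of this paper is to give a short proof of that theorem.

The statement first needs a correction. If the fixed point set is regarded
only as a variety with actions of $T$ and $W$, as in \cite{AB}, then the
correspondence is neither injective nor surjective, and it does not
preserve automorphism groups (Examples \ref{ex:aut}, \ref{ex:surj} and
\ref{ex:inj}). One must also remember a subvariety for each root $\alpha$,
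which generalizes $\ker\alpha\subset T$ and which we call a \emph{mirror}.
With this datum, the correspondence becomes an equivalence of categories,
for all equivariant morphisms. We prove the other assertions of the theorem
as they are stated in \cite{AB}, and we recover the classification by
complexes of cones and cocycles. The results of \cite{AB} on semigroups and
on families are not considered here.

The only earlier proof that we know is the original one. It determines the
isotropy groups by means of the local structure theorem, computes the
multiplication of functions on each orbit, and classifies the irreducible
varieties by invariant valuations. It then studies their fixed points with
two theorems of Luna, glues, and compares the outcome with the
classification of stable toric varieties.

We need none of these tools, and we treat reducible varieties from the
start. The proof rests on two facts. First, a tangent space computation
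with the simple roots shows that each orbit contains an explicit diagonal
matrix. The geometry of a single orbit is then linear algebra. Second, an
equivariant map \emph{of sets} out of a stable reductive variety is a
morphism as soon as it commutes with limits of one-parameter subgroups of
$T$. So all the maps that we need may be defined orbit by orbit.

Several ingredients come from earlier work. The projections
$p_{\lambda,I}$, the shape of the isotropy groups, and the idea of
decomposing under $\diag T$ are in \cite[Section 3]{AB}. For monoids and
group embeddings, the study of orbits through idempotents and matrices is
due to Putcha, Renner and Vinberg; see \cite{Pu}, \cite{Vi} and also
\cite{Ti}. Formal curves are reduced to one-parameter subgroups as in
\cite[Chapter 2]{MFK} and \cite{LV}; in \cite[Proposition 4.4]{AB} this
serves to show that a torus orbit closure meets all orbits. Our regularity
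criterion combines that reduction with the known principle that continuous
rational functions on a seminormal variety are regular, for which see
\cite{BFMQ}. Finally, the difference between $\ker\alpha$ and the fixed
points of $s_\alpha$ is familiar from the theory of regular centralizers
\cite{DG}.

\section{Main definitions and results}

Besides the basic theory of reductive groups, of their simple modules and
of torus orbits, we use two classical facts on formal curves. They are
stated in Subsection \ref{subsec:regular}.

\begin{notation} (on groups).
We work over an algebraically closed field $k$ of characteristic zero. Fix
opposite Borel subgroups $TU$ and $TU^-$ of $G$. Let $\Lambda$ be the
character group of $T$, with dominant weights $\Lambda^+$, dominant chamber
$\Lambda^+_\bR$, roots $\Phi$ and simple roots $\Pi$. A root $\alpha$ has a
coroot $\check\alpha$, a \emph{wall} $(\check\alpha=0)\subset\Lambda_\bR$,
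a reflection $s_\alpha$ and a root vector $e_\alpha\in\Lie G$. Let
$G_\alpha$ be generated by $T$ and the root subgroups of $\pm\alpha$.

A subset $I\subseteq\Pi$ defines a Levi subgroup $L_I\supseteq T$, with
roots $\Phi_I$ and Weyl group $W_I$. It also defines opposite parabolic
subgroups $P_I=L_IR_I$ and $P_I^-=L_IR_I^-$, with unipotent radicals
$R_I\subseteq U$ and $R_I^-\subseteq U^-$. We put
$$H_I=(R_I\times R_I^-)\diag L_I.$$
As a variety, $P_I\times P_I^-$ is the product of $L_I\times 1$ and $H_I$.

Choose an involution $\theta$ of $G$ which acts on $T$ by inversion, and
put $\Theta(g,h)=(\theta(h),\theta(g))$.
\end{notation}

\begin{notation} (on varieties).
Varieties are reduced and separated, but may be reducible; points are
$k$-points. A variety $X$ is \emph{seminormal} if all finite bijective
morphisms of varieties $X'\to X$ are isomorphisms. Every variety has a
seminormalization, which is finite and bijective over it, and to which
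group actions lift.

We write $\gxg$-actions as $(g,h)x=gxh^{-1}$. On the reduced fixed point
set $X^{\diag T}$, the torus $T$ acts by $y\mapsto ty$, and $W$ acts by
conjugation, denoted by $y\mapsto w\cdot y$. Together they give an action
of the semi-direct product $WT$. We say that $X$ is \emph{self-adjoint} for
an involution $\Theta_X$ if $\Theta_X(ax)=\Theta(a)\Theta_X(x)$ for all
$a\in\gxg$ and $x\in X$.
\end{notation}

\begin{notation} (on torus orbits).
Cones are convex, rational and polyhedral. A cone $\sigma$ has relative
interior $\sigma^0$ and linear span $\lin\sigma$.

Let $Y$ be an affine $T$-variety, and let $k[Y]_\lambda$ consist of the
functions such that $f(ty)=\lambda(t)f(y)$. Given $y\in Y$, the weights of
those eigenfunctions that do not vanish at $y$ generate a cone $\sigma(y)$
and a group $\Lambda(y)$. The latter is the character group of $T/T_y$,
where $T_y$ is the stabilizer. So $T_y$ is connected if and only if
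$\Lambda(y)=\Lambda\cap\lin\sigma(y)$.

The letter $\gamma$ always denotes a one-parameter subgroup of $T$, and we
put $y_\gamma=\lim_{z\to0}\gamma(z)y$. This limit exists in $Y$ if and only
if $\gamma\geq0$ on $\sigma(y)$. Then
$\sigma(y_\gamma)=\sigma(y)\cap\gamma^\perp$. For $f\in k[Y]_\lambda$, the
value $f(y_\gamma)$ is $f(y)$ if $\langle\lambda,\gamma\rangle=0$, and $0$
otherwise. In this way, the orbits in $\overline{Ty}$ correspond to the
faces of $\sigma(y)$.
\end{notation}

\begin{definition}[\cite{AB}]\label{def:srv}
A \emph{stable reductive variety} for $G$ is a connected affine
$\gxg$-variety $X$ such that:
\begin{enumerate}
\item $X$ is seminormal;
\item all isotropy groups are connected;
\item the number of orbits is finite;
\item $U^-\cO^{\diag T}U$ is dense in $\cO$, for each orbit $\cO$.
\end{enumerate}
The irreducible ones are called \emph{reductive varieties}. A \emph{stable
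toric variety} is a connected affine $T$-variety satisfying (1), (2), (3).
\end{definition}

Theorems 4.8 and 5.4 of \cite{AB} assert that $X\mapsto X^{\diag T}$ is a
bijection onto the stable toric varieties with an action of $WT$, and that
$\Aut^{\gxg}(X)\simeq\Aut^{WT}(X^{\diag T})$. Taken literally, both
assertions fail.

\begin{example}\label{ex:aut}
Let $X=G=\mathrm{PGL}_2$. Then $\Aut^{\gxg}(X)$ is the center of $G$, which
is trivial. But $X^{\diag T}=T$, and $\Aut^{WT}(T)=T^W$ has order $2$.
\end{example}

\begin{example}\label{ex:surj}
Let $G=\mathrm{SL}_2\times\bG_m$. Let $T$ act on $Y=\bG_m$ through the
second factor, and let $W$ act by $y\mapsto-y$. Then $Y$ has no $W$-fixed
point, whereas $X^{\diag T}$ always has one. (Indeed, the cone of its
closed $T$-orbit is a linear space, so this orbit meets the mirror given by
Theorem \ref{main}. This also follows from \cite[Lemma 4.3]{AB}.)
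\end{example}

The following structure is what is missing.

\begin{definition}\label{def:mirrors}
A \emph{system of mirrors} in an affine $WT$-variety $Y$ is a family of
closed subsets $Z_\alpha$ ($\alpha\in\Phi$) with the following properties:
\begin{enumerate}
\item (on symmetries) $w\cdot Z_\alpha=Z_{w\alpha}$ for all $w\in W$, and
$s_\alpha$ fixes every point of $Z_\alpha$.
\item (on orbits) $Z_\alpha\cap Ty$ is a single orbit of $\ker\alpha$ if
$\sigma(y)^0$ meets the wall of $\alpha$, and is empty otherwise.
\end{enumerate}
A \emph{morphism} of varieties with mirrors is a $WT$-equivariant morphism
that maps each mirror into the mirror of the same root.
\end{definition}

Mirrors are determined by the $WT$-action up to finitely many signs, and
often there is no choice at all (see Subsection \ref{subsec:forget}). We
can now state the toric correspondence.

\begin{theorem}\label{main}
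Let $X$ be a stable reductive variety, and $Y=X^{\diag T}$.
\begin{enumerate}
\item $Y$ is a stable toric variety with an action of $WT$, and the subsets
$X^{\diag G_\alpha}$ form a system of mirrors in $Y$.
\item Each $\gxg$-orbit intersects $Y$ in exactly one $WT$-orbit. The
variety $X$ is irreducible if and only if $Y/W$ is irreducible.
\item There is exactly one involution $\Theta_X$ which makes $X$
self-adjoint and restricts to the identity on $Y$.
\item The functor $X\mapsto Y$ is an equivalence from stable reductive
varieties and equivariant morphisms, to stable toric varieties with
mirrors. In particular, it is bijective on isomorphism classes, and
$\Aut^{\gxg}(X)$ is the subgroup of $\Aut^{WT}(Y)$ preserving the mirrors.
\item The map $Y/W\to X/\!/\diag G$ is an isomorphism. A $\diag G$-orbit is
closed if and only if it meets $Y$, and these orbits fill a dense subset of
each $\gxg$-orbit.
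\end{enumerate}
\end{theorem}

The proof occupies Sections \ref{sec:criteria} to \ref{sec:proof}. Section
\ref{sec:complements} contains complements.

\section{General criteria}\label{sec:criteria}

\subsection{Regularity of equivariant maps}\label{subsec:regular}

We show that orbit closures and morphisms can be tested on one-parameter
subgroups of $T$. Put $O=k[[z]]$ and $F=k((z))$. We use the following
facts, both familiar from the proof of the Hilbert--Mumford criterion
\cite[Chapter 2, \S1]{MFK}.
\begin{itemize}
\item (curve selection) If $q:V\to Z$ is a morphism of varieties and
$x\in\overline{q(V)}$, then there is $v\in V(F)$ such that $q(v)$ lies in
$Z(O)$ and specializes to $x$.
\item (Cartan--Iwahori decomposition \cite{IM}) If $L$ is a connected
reductive group with maximal torus $T$, then
$L(F)=\bigcup_\gamma L(O)\gamma(z)L(O)$.
\end{itemize}

\begin{lemma}\label{closure}
Let $y$ be a point of a $\gxg$-variety, fixed by some $H_I$. Then
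$\overline{GyG}$ is the union of the orbits $Gy_\gamma G$, over those
$\gamma$ for which $y_\gamma$ exists.
\end{lemma}

\begin{proof}
Any $x\in\overline{GyG}$ is the specialization of $ay$ for some
$a\in(\gxg)(F)$. The quotient of $\gxg$ by $P_I\times P_I^-$ is complete,
and the quotient map has local sections. Hence
$a\in(\gxg)(O)\,(l,1)\,H_I(F)$ for some $l\in L_I(F)$. Write
$l=l_1\gamma(z)l_2$ with $l_1,l_2\in L_I(O)$. Then
$$(l,1)=(l_1,l_2^{-1})\,(\gamma(z),1)\,(l_2,l_2).$$
So $ay=b\,(\gamma(z)y)$ with $b\in(\gxg)(O)$. It follows that $y_\gamma$
exists and equals $b(0)^{-1}x$.
\end{proof}

\begin{proposition}\label{regular}
Let $X$ be a seminormal $\gxg$-variety which is a finite union of orbits
$GyG$, where each $y$ is fixed by some $H_I$. Let $\varphi$ be an
equivariant map of sets from $X$ to a finite-dimensional $\gxg$-module $M$.
Assume that, for each of these points $y$,
$$\lim_{z\to0}\gamma(z)\varphi(y)=\varphi(y_\gamma)
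\quad\text{whenever $y_\gamma$ exists.}$$
Then $\varphi$ is a morphism.
\end{proposition}

\begin{proof}
Regard the graph $\Gamma$ of $\varphi$ as a subset of
$X\times\bP(M\oplus k)$. It is the union of the orbits of the points
$(y,\varphi(y))$, each fixed by some $H_I$. If such a point has a limit
along $\gamma$, then $y_\gamma$ exists, so that this limit lies in
$\Gamma$. Thus, $\Gamma$ is closed by Lemma \ref{closure}. The projection
$\Gamma\to X$ is then proper and bijective, hence finite. It is an
isomorphism, as $X$ is seminormal.
\end{proof}

In the case where $G=T$, we have $H_I=\diag T$. So the proposition applies
to every seminormal $T$-variety with finitely many orbits.

\subsection{Admissible cones}

Next we collect the combinatorial facts that we need. Let $V_\lambda$ be
the simple module of highest weight $\lambda\in\Lambda^+$, with highest
weight vector $v_\lambda$. For $I\subseteq\Pi$, the weight spaces with
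weights in $\lambda+\bZ I$ span the simple $L_I$-submodule $V_{\lambda,I}$
generated by $v_\lambda$. Let
$$p_{\lambda,I}\in\End V_\lambda$$
be the projection onto $V_{\lambda,I}$ along the other weight spaces. It is
fixed by $H_I$: it commutes with $L_I$, while $R_I$ acts trivially on its
image, and $R_I^-$ acts trivially modulo its kernel.

For a cone $\sigma\subseteq\Lambda_\bR$, let $I_\sigma$ be the set of
simple roots whose wall meets $\sigma^0$. It is the disjoint union of
$$K_\sigma=\{\alpha\in\Pi\mid\check\alpha\text{ takes both signs on }\sigma\},
\qquad J_\sigma=\{\alpha\in\Pi\mid\check\alpha=0\text{ on }\sigma\}.$$

\begin{definition}
A cone $\sigma$ is \emph{dominant} if $\sigma^0$ meets $\Lambda^+_\bR$. It
has \emph{type $I$} if it is stable under $W_I$, and $\check\alpha\geq0$ on
$\sigma$ for all $\alpha\in\Pi-I$. It is \emph{admissible} if it has some
type.
\end{definition}

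\begin{lemma}\label{cones}
Let $\sigma$ be a cone of type $I$, and $\lambda\in\sigma\cap\Lambda^+$.
\begin{enumerate}
\item $K_\sigma\subseteq I\subseteq I_\sigma$ and
$K_\sigma=I\cap\lin\sigma$; the cone $\sigma$ also has types $K_\sigma$ and
$I_\sigma$. Moreover, $\sigma=W_I(\sigma\cap\Lambda^+_\bR)$, so that
$\sigma$ is dominant.
\item If $w\sigma$ is dominant, then $w\in W_{I_\sigma}$. The wall of a
root $\beta$ meets $\sigma^0$ if and only if $\beta\in\Phi_{I_\sigma}$.
\item The weights of $V_{\lambda,I}$ lie in $\sigma$, and
$p_{\lambda,I}=p_{\lambda,K_\sigma}$.
\item Let $\gamma\geq0$ on $\sigma$ and $\gamma\leq0$ on $I$. Then the face
$\tau=\sigma\cap\gamma^\perp$ has type $I'=I\cap\gamma^\perp$. The limit of
$\gamma(z)p_{\lambda,I}$ is $p_{\lambda,I'}$ if $\lambda\in\tau$, and $0$
otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $K_\sigma\subseteq I$. If $\alpha\in I$, then
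$s_\alpha\sigma=\sigma$. So either $\alpha\in J_\sigma$ and
$\alpha\notin\lin\sigma$, or $\alpha\in K_\sigma$ and
$\alpha\in\lin\sigma$. This implies the first sentence. Any point of
$\sigma$ has a $W_I$-translate on which $\check\alpha\geq0$ for all
$\alpha\in I$; this translate lies in $\sigma$, so it is dominant.

(2) We may take $I=I_\sigma$. Let $\xi\in\sigma^0$, and choose $u\in W_I$
such that $u\xi$ is dominant. The stabilizer of $u\xi$ is generated by
simple reflections, so it lies in $W_I$, as $u\xi\in\sigma^0$. If $w\xi$ is
dominant, then $w\xi=u\xi$, whence $w\in W_I$. If $s_\beta$ fixes $\xi$,
then $s_\beta\in W_I$, whence $\beta\in\Phi_I$. Conversely, the average of
$W_I\xi$ lies in $\sigma^0$ and on all the walls of $\Phi_I$.

(3) These weights lie in the convex hull of $W_I\lambda$. Each of them is
joined to $\lambda$ by a chain of such weights with successive differences
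in $I$, and hence in $I\cap\lin\sigma=K_\sigma$.

(4) The face $\tau$ is stable under $W_{I'}$. For $\alpha\in I-I'$ and
$\xi\in\tau$, we have
$0\leq\langle s_\alpha\xi,\gamma\rangle
=-\langle\xi,\check\alpha\rangle\langle\alpha,\gamma\rangle$, so that
$\langle\xi,\check\alpha\rangle\geq0$. Thus, $\tau$ has type $I'$. Any
weight $\mu$ of $V_{\lambda,I}$ satisfies
$\langle\mu,\gamma\rangle\geq\langle\lambda,\gamma\rangle\geq0$, and the
first inequality is an equality exactly when $\mu\in\lambda+\bZ I'$. This
gives the limit.
\end{proof}

\section{Orbits}\label{sec:orbits}

\subsection{A normal form}

We realize stable reductive varieties as varieties of matrices. An
equivariant morphism $X\to\End V_\lambda$ will be called a \emph{covariant}
of weight $\lambda$. In a finite sum $M=\bigoplus_j\End V_{\lambda_j}$, the
points
$$y=(a_j\,p_{\lambda_j,I})_j\qquad(a_j\in k,\ I\subseteq\Pi)$$
will be called \emph{standard}.

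\begin{proposition}\label{normalform}
Let $X$ be a stable reductive variety. For each orbit $\cO$, there exist
$y\in\cO$ and $I\subseteq\Pi$ such that
$\varphi(y)\in k\,p_{\lambda,I}$ for every $\lambda$ and every covariant
$\varphi$ of weight $\lambda$. Moreover, all simple submodules of $k[X]$
are of the form $(\End V_\lambda)^*$.

In particular, $X$ is a closed subvariety of some
$M=\bigoplus_j\End V_{\lambda_j}$, and every orbit contains a standard
point.
\end{proposition}

\begin{proof}
The map $U^-\times\cO^{\diag T}\times U\to\cO$ is dominant. By generic
smoothness and equivariance, its differential is onto at some point
$(1,y,1)$. So the tangent space to $\cO$ at $y$ is spanned by
$(\Lie U^-)y$, by $y(\Lie U)$, and by vectors fixed by $\diag T$. Taking
the components of weight $\mp\alpha$, where $\alpha\in\Pi$, we find scalars
$c_\alpha,d_\alpha$ such that
\begin{equation}\label{relations}
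ye_{-\alpha}=c_\alpha\,e_{-\alpha}y,\qquad e_\alpha y=d_\alpha\,ye_\alpha.
\end{equation}
Replacing $y$ with $ty$ divides $c_\alpha$ by $\alpha(t)$. As $\Pi$ is
linearly independent, we may assume that $c_\alpha=1$ on some subset $I$,
and $c_\alpha=0$ on $\Pi-I$.

Let $\varphi:X\to\Hom(V_\mu,V_\lambda)$ be an equivariant morphism. Then
$A=\varphi(y)$ commutes with $T$ and satisfies (\ref{relations}). By the
second relation, $Av_\mu$ is killed by all $e_\alpha$, $\alpha\in\Pi$. As
it has weight $\mu$, it equals $av_\lambda$, where $a=0$ unless
$\lambda=\mu$. By the first relation,
$$A\,e_{-\alpha_1}\cdots e_{-\alpha_r}v_\mu
=a\,c_{\alpha_1}\cdots c_{\alpha_r}\,
e_{-\alpha_1}\cdots e_{-\alpha_r}v_\lambda$$
for all simple roots $\alpha_1,\ldots,\alpha_r$. So $A=a\,p_{\lambda,I}$ if
$\lambda=\mu$. If $\lambda\neq\mu$, then $\varphi$ vanishes on every orbit;
this proves the assertion on $k[X]$. Finitely many simple submodules
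generate the algebra $k[X]$, and they yield the embedding.
\end{proof}

\subsection{Isotropy groups and fixed points}

Let $y=(a_jp_{\lambda_j,I})_j$ be any standard point of $M$. We view it as
an endomorphism of $E=\bigoplus_jV_{\lambda_j}$. Then
$E=\im y\oplus\ker y$, and $\sigma=\sigma(y)$ is generated by the weights
of $\im y$. This cone has type $I$, since
$\langle\beta,\check\alpha\rangle\leq0$ for $\beta\in I$ and
$\alpha\in\Pi-I$. By Lemma \ref{cones}, we may replace $I$ with $I_\sigma$
without changing $y$. We do so in this subsection, and we drop the index
$I$ from $P_I$, $L_I$, $R_I$. Since $H_I$ fixes $y$, we have
$$Py=Ly=yL=yP^-.$$
Let $N$ be the kernel of the action of $L$ on $\im y$, so that
$T_y=N\cap T$.

\begin{proposition}\label{orbit}
With this notation:
\begin{enumerate}
\item The isotropy group of $y$ is $(N\times1)H_I$. It is connected if and
only if $T_y$ is. In that case, $N$ acts trivially on $V_{\lambda,I}$ for
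all $\lambda\in\sigma\cap\Lambda^+$.
\item $(GyG)^{\diag T}$ is the $WT$-orbit of $y$.
\item $(Ty)^{\diag G_\alpha}$ is $(\ker\alpha)y$ if $\alpha\in\Phi_I$, and
is empty for all other roots.
\item $U^-TyU$ is dense in $GyG$, and so is the union of the conjugates of
$Ty$.
\end{enumerate}
\end{proposition}

\begin{proof}
The stabilizer of $\im y$ in $G$ contains $P$. It does not contain
$s_\alpha$ for $\alpha\in\Pi-I$, because $s_\alpha\sigma\neq\sigma$. So it
equals $P$. By considering the weights of $E/\ker y$, we see likewise that
the stabilizer of $\ker y$ is $P^-$.

(1) If $gy=yh$, then $(g,h)\in P\times P^-=(L\times1)H_I$, as we see by
comparing images and kernels. This gives the isotropy group; as a variety,
it is $N\times H_I$. Since $N$ is normal in $L$, the group $N^0$ is
reductive with maximal torus $N^0\cap T$. The finite group $N/N^0$ is
central in $L/N^0$, so that $N=N^0T_y$. Hence $N$ is connected if and only
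if $T_y$ is. Then the weights of $V_{\lambda,I}$ lie in
$\sigma\cap\Lambda\subseteq\Lambda(y)$. So the maximal torus $T_y$ of $N$
acts trivially on that module, and so does $N$.

(2) Let $x=gyh$ commute with $T$. Then $h^{-1}\ker y$ is stable under $T$,
so that $h^{-1}\in N_G(T)P^-$. After conjugating $x$ by an element of
$N_G(T)$, we may assume that $h\in P^-$, and then that $x=gy$. Now $x$
preserves each weight space of each $V_{\lambda_j}$, and $\im y$ is a sum
of such spaces. Thus, $g(\im y)=x(\im y)\subseteq\im y$. So $g\in P$, and
$x=ly$ for some $l\in L$. The image of $l$ in $L/N$ centralizes the maximal
torus $TN/N$, and hence belongs to it. Therefore, $x\in Ty$.

(3) Let $\alpha\in\Phi_I$. Then $ty$ commutes with $G_\alpha$ if and only
if $t$ does so on $\im y$. This means that $\alpha(t)=1$, or that the root
subgroups of $\pm\alpha$ lie in $N$. In the latter case, $\check\alpha$
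fixes $y$, and $Ty=(\ker\alpha)y$. On the other hand, if $s_\alpha$ fixes a
point of $Ty$, then it stabilizes $\sigma$. So its wall meets $\sigma^0$,
and $\alpha\in\Phi_I$ by Lemma \ref{cones} (2).

(4) Since $R^-P$ and $P^-R$ are dense in $G$, the set $R^-LyR$ is dense in
$GyG$. Now $(U^-\cap L)T(U\cap L)$ is dense in $L$, and $L$ commutes with
$y$; this proves the first assertion. Next, each point of $GyG$ is
conjugate to a point of $Gy$. The points $uly=u(ly)u^{-1}$, where
$u\in R^-$ and $l\in L$ is semisimple, are dense in $Gy$. Each of them is
conjugate to a point of $Ty$.
\end{proof}

\section{Stable toric varieties with mirrors}

We show that the mirrors allow one to lift eigenfunctions to matrix-valued
functions. In this section, $Y$ is a seminormal affine $WT$-variety with
mirrors $Z_\alpha$, on which $T$ has finitely many orbits and connected
stabilizers. We do not assume $Y$ to be connected.

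\begin{definition}
A point $y\in Y$ is a \emph{base point of type $I$} if $y\in Z_\alpha$ for
all $\alpha\in I$, and $\check\alpha\geq0$ on $\sigma(y)$ for all
$\alpha\in\Pi-I$.
\end{definition}

Then $W_I$ fixes $y$, so that $\sigma(y)$ has type $I$.

\begin{lemma}\label{base}
Every $T$-orbit with a dominant cone contains a base point; hence so does
every $WT$-orbit. A base point $y$ with cone $\sigma$ has type $I_\sigma$.
A translate $t(w\cdot y)$ is again a base point if and only if
$w\in W_{I_\sigma}$ and $\alpha(t)=1$ for all $\alpha\in K_\sigma$.
\end{lemma}

\begin{proof}
Let $\sigma=\sigma(x)$ be dominant. For $\alpha\in I_\sigma$, write
$Z_\alpha\cap Tx=(\ker\alpha)t_\alpha x$. Choose $t\in T$ such that
$\alpha(t)=\alpha(t_\alpha)$ for all these $\alpha$. The other simple
coroots are positive on $\sigma^0$, so $tx$ is a base point of type
$I_\sigma$.

Let $y$ be a base point with cone $\sigma$. If $\alpha\in J_\sigma$, then
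$\check\alpha$ fixes $y$. So $Ty$ is a single orbit of $\ker\alpha$, and it
lies in $Z_\alpha$. Since every type of $\sigma$ contains $K_\sigma$, the
point $y$ has type $I_\sigma$.

If $t(w\cdot y)$ is a base point, then $w\in W_{I_\sigma}$ by Lemma
\ref{cones} (2), so that $w\cdot y=y$. For $\alpha\in K_\sigma$, both $y$
and $ty$ lie in $Z_\alpha$, whence $t\in(\ker\alpha)T_y$. But
$\alpha\in\Lambda\cap\lin\sigma=\Lambda(y)$, so that $\alpha(t)=1$.
Conversely, under these conditions $t(w\cdot y)=ty$ has type $K_\sigma$.
\end{proof}

If $A\in\End V_\lambda$ commutes with $T$, we call its eigenvalue on
$v_\lambda$ the \emph{top entry} of $A$.

\begin{proposition}\label{lift}
Let $\lambda\in\Lambda^+$ and $f\in k[Y]_\lambda$. Then there is a unique
$WT$-equivariant morphism $\hat f:Y\to(\End V_\lambda)^{\diag T}$ such that
$$\hat f(y)=f(y)\,p_{\lambda,I}$$
for all $I$ and all base points $y$ of type $I$. Its top entry is $f$.
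\end{proposition}

\begin{proof}
Let $y$ be a base point with cone $\sigma$. Either $f(y)=0$, or
$\lambda\in\sigma$; so the formula does not depend on $I$, by Lemma
\ref{cones} (3). Let $t(w\cdot y)$ be another base point. By Lemma
\ref{base}, $w$ fixes $y$ and $p_{\lambda,I_\sigma}$, and
$t\,p_{\lambda,K_\sigma}=\lambda(t)p_{\lambda,K_\sigma}$. So the formula
extends uniquely to a $WT$-equivariant map of sets $\hat f$ on $Y$.

To show that $\hat f$ is a morphism, we apply Proposition \ref{regular} to
the group $T$. We must check that $\gamma(z)\hat f(y)$ tends to
$\hat f(y_\gamma)$ whenever $y_\gamma$ exists. By equivariance, we may
assume that $y$ is a base point, of type $I$. Since $W_I$ fixes $y$, we may
also assume that $\gamma\leq0$ on $I$. Let $I'=I\cap\gamma^\perp$. For
$\alpha\in I'$, the set $Z_\alpha$ is closed and stable under $\gamma$, so
it contains $y_\gamma$. By Lemma \ref{cones} (4), $y_\gamma$ is therefore a
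base point of type $I'$, and
$$\lim_{z\to0}\gamma(z)f(y)p_{\lambda,I}=f(y_\gamma)p_{\lambda,I'}
=\hat f(y_\gamma).$$

Finally, let $d\in k[Y]_\lambda$ be the difference between $f$ and the top
entry of $\hat f$. It vanishes at all base points, and hence at all points
with a dominant cone. Suppose that $d(x)\neq0$, so that
$\lambda\in\sigma(x)$. Choose $\gamma$ cutting out the face of $\sigma(x)$
that has $\lambda$ in its relative interior. Then $\sigma(x_\gamma)$ is
dominant and $d(x_\gamma)=d(x)\neq0$, a contradiction.
\end{proof}

\section{The toric correspondence}\label{sec:proof}

\subsection{Restriction of covariants}

Let $X\subseteq M$ be a stable reductive variety, and $Y=X^{\diag T}$. In
each orbit, choose a standard point $y$ and a subset $I$ as in Proposition
\ref{normalform}. By Proposition \ref{orbit} (1) and (2), $Y$ is the union
of the $WT$-orbits of these points, and its $T$-stabilizers are connected.
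The closed sets $Z_\alpha=X^{\diag G_\alpha}$ clearly satisfy condition (1)
of Definition \ref{def:mirrors}. They satisfy (2) by Proposition
\ref{orbit} (3) and Lemma \ref{cones} (2). Each chosen point $y$ is a base
point of type $I$ for these mirrors.

The next result completes the proof of Theorem \ref{main} (1).

\begin{proposition}\label{restriction}
$Y$ is seminormal and connected. For each $\lambda\in\Lambda^+$, the map
that sends a covariant $\varphi$ of weight $\lambda$ to the top entry $f$
of $\varphi|_Y$ is a bijection onto $k[Y]_\lambda$. Moreover,
$\varphi|_Y=\hat f$.
\end{proposition}

\begin{proof}
Let $\tilde Y\to Y$ be the seminormalization. It is finite, bijective and
equivariant, so $\tilde Y$ has the same points, limits, cones, stabilizers
and mirrors as $Y$. Let $f\in k[\tilde Y]_\lambda$; then Proposition
\ref{lift} yields a morphism $\hat f$ on $\tilde Y$.

At a chosen point $y$ with cone $\sigma$, the value
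$\hat f(y)=f(y)p_{\lambda,I_\sigma}$ is zero unless $\lambda\in\sigma$. So
it is fixed by the isotropy group of $y$ in $\gxg$, by Proposition
\ref{orbit} (1). Hence there is an equivariant map of sets
$\varphi:X\to\End V_\lambda$ which agrees with $\hat f$ at the chosen
points, and therefore on all of $Y$. By Proposition \ref{regular},
$\varphi$ is a morphism. So its top entry $f$ is regular on $Y$.

Thus, $k[\tilde Y]_\lambda=k[Y]_\lambda$ for all dominant $\lambda$, and
then for all $\lambda$ by $W$-symmetry. So $\tilde Y=Y$, and our map is
surjective. Any covariant satisfies $\varphi(y)=f(y)p_{\lambda,I}$ at the
chosen points; this gives injectivity, and $\varphi|_Y=\hat f$. For
$\lambda=0$ we get $k[Y]^T=k[X]^{\gxg}$. This ring has no non-trivial
idempotent, so $Y$ is connected.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

We take the remaining assertions in order.

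(2) The first assertion is Proposition \ref{orbit} (2). Together with Lemma
\ref{closure}, it gives $\overline{GyG}\cap Y=W\cdot\overline{Ty}$ for each
standard point $y\in X$. So $X$ has a dense orbit if and only if $Y$ has a
dense $WT$-orbit. As there are finitely many orbits, this is the second
assertion.

(3) The twist of $V_\lambda$ by $\theta$ is dual to $V_\lambda$. So
$V_\lambda$ has a non-degenerate bilinear form such that
$(\theta(g)v,gv')=(v,v')$, and distinct weight spaces are orthogonal.
Transposition for these forms is a linear automorphism $\Theta_M$ of $M$,
and $\Theta_M(gAh^{-1})=\theta(h)\Theta_M(A)\theta(g)^{-1}$. It fixes every
point that acts by a scalar on each weight space of each $V_{\lambda_j}$,
and hence every point of $Y$. Since $X=GYG$, it follows that $\Theta_M$
restricts to an involution of $X$, and that this is the only possible
$\Theta_X$.

(4) The functor is faithful, since $X=GYG$.

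To see that it is full, let $X'\subseteq\bigoplus_j\End V_{\lambda_j}$ be
another stable reductive variety, and let $\psi:Y\to Y'$ be a morphism of
varieties with mirrors. By Proposition \ref{restriction}, the inclusion of
$Y'$ has components $\hat f_j$, where $f_j\in k[Y']_{\lambda_j}$. Since
$\sigma(\psi(y))\subseteq\sigma(y)$, the map $\psi$ sends base points of
type $I$ to base points of type $I$. Hence
$\hat f_j\circ\psi=\widehat{f_j\circ\psi}$, and this map extends to a
covariant on $X$, by Proposition \ref{restriction} again. These covariants
define an equivariant extension of $\psi$ to $X$, with image in $GY'G=X'$.

Now let $Y$ be an arbitrary stable toric variety with mirrors. Choose
finitely many eigenfunctions $f_j$, of dominant weights $\lambda_j$, whose
$W$-translates generate $k[Y]$. By Proposition \ref{lift},
$$(\hat f_j)_j:Y\to M=\bigoplus_j\End V_{\lambda_j}$$
is a closed immersion: the image of its comorphism is stable under $W$ and
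contains all $f_j$. Identify $Y$ with its image, so that its base points
are standard, and put
$$X_0=GYG.$$
This set is connected, and is a finite union of orbits of standard points.
It is closed in $M$ by Lemma \ref{closure}. By Proposition \ref{orbit}, it
satisfies conditions (2), (3), (4) of Definition \ref{def:srv}, and
$X_0^{\diag T}=Y$.

Let $y\in Y$ be a base point, and $I=I_{\sigma(y)}$. Then $y\in Z_\alpha$
for all $\alpha\in I$, and hence for all $\alpha\in\Phi_I$, since $W_I$
fixes $y$. So $Z_\alpha\cap Ty$ is $(\ker\alpha)y$ for $\alpha\in\Phi_I$,
and is empty for the other roots. By Proposition \ref{orbit} (3) and
$W$-symmetry, $Z_\alpha=X_0^{\diag G_\alpha}$ for all $\alpha$.

The seminormalization $X\to X_0$ is an equivariant homeomorphism, so $X$ is
a stable reductive variety. The induced map $X^{\diag T}\to Y$ is finite
and bijective, and it matches the mirrors. It is an isomorphism, since $Y$
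is seminormal.

(5) We argue as Steinberg does for $X=G$ in \cite[\S6]{St}. Let
$A=\bigoplus_{\lambda\in\Lambda^+}k[Y]_\lambda$. By Propositions
\ref{normalform} and \ref{restriction} and Schur's lemma, taking traces of
covariants identifies $A$ with $k[X]^{\diag G}$. Consider the linear maps
$$A\simeq k[X]^{\diag G}\to k[Y]^W\to A,$$
where the last one keeps the components of dominant weight, and so is
injective. The composition sends $f\in k[Y]_\lambda$ to the dominant part
of $\Tr\hat f$, that is, to $f$ plus terms of smaller dominant weights. So
it is bijective, and hence so is the restriction map
$k[X]^{\diag G}\to k[Y]^W$.

For $y\in Y$, the orbit of $\diag(TU)$ is an orbit of a unipotent group in
an affine variety, so it is closed. As $G/TU$ is complete, the
$\diag G$-orbit of $y$ is closed as well. There are no other closed orbits,
since every fiber of $X\to X/\!/\diag G$ meets $Y$ and contains only one
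closed orbit. The density is Proposition \ref{orbit} (4).
\qed

\section{Complements}\label{sec:complements}

\subsection{Complexes of cones}

We deduce the combinatorial form of the classification, as it appears in
\cite[Sections 4 and 5]{AB}.

By Lemma \ref{cones} (1) and (2), an admissible cone is dominant, and its
distinct $W$-translates have disjoint relative interiors. Conversely, a
cone $\sigma$ with these two properties has type $I_\sigma$. So our
admissible cones are the $W$-admissible cones of \cite{AB}. For such a
cone, put
$$A_\sigma=\Hom\big((\Lambda\cap\lin\sigma)/\bZ K_\sigma,\,k^*\big).$$
By Lemma \ref{base}, this group acts simply transitively on the base points
of any $T$-orbit with cone $\sigma$.

Call $\gamma$ \emph{adapted} to $\sigma$ if $\gamma\geq0$ on $\sigma$ and
$\gamma\leq0$ on $I_\sigma$. Every face of $\sigma$ is
$W_{I_\sigma}$-conjugate to one cut out by an adapted $\gamma$. By Lemma
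\ref{cones} (2) and (4), the latter faces are exactly the dominant ones,
and they are admissible.

A \emph{$W$-complex of cones} is a finite complex $\Sigma$ of cones glued
along faces, with an action of $W$ and an equivariant map
$\rho:|\Sigma|\to\Lambda_\bR$. One requires that $\rho$ identify each cell
$\sigma$ with a cone, and be injective on $\bigcup_ww\sigma$. Let
$\Sigma^+\simeq\Sigma/W$ be the poset of dominant cells; these are
admissible. A \emph{cocycle} is a family $t_{\tau\sigma}\in A_\tau$,
indexed by the pairs $\tau\preceq\sigma$ in $\Sigma^+$, such that
$t_{\upsilon\sigma}=t_{\upsilon\tau}\,t_{\tau\sigma}|_\upsilon$ whenever
$\upsilon\preceq\tau\preceq\sigma$.

\begin{theorem}\label{complexes}
\begin{enumerate}
\item Reductive varieties are classified by admissible cones: the variety
$X_\sigma$ has a base point $x_\sigma$ with cone $\sigma$ in its open
orbit. Moreover, $\Aut^{\gxg}(X_\sigma)=A_\sigma$.
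\item Let $\Sigma$ be a connected $W$-complex with a cocycle $t$. For
$\tau=\sigma\cap\gamma^\perp$ in $\Sigma^+$, there is an equivariant
morphism $X_\tau\to X_\sigma$ sending $x_\tau$ to
$t_{\tau\sigma}(x_\sigma)_\gamma$. This system has a direct limit
$X_{\Sigma,t}$ among affine $\gxg$-varieties, which is a stable reductive
variety. Every stable reductive variety is of this form.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be a stable reductive variety. The cones of the $T$-orbits in $Y$,
glued according to the closure relation, form a connected complex $\Sigma$
with an action of $W$. Choose a base point $y_\sigma$ for each dominant
cell $\sigma$. Any point of $\bigcup_ww\sigma$ can be written as $w\xi$,
where $\xi\in\sigma$ and $\rho(\xi)$ is dominant. Let $\tau$ be the face
with $\xi\in\tau^0$. The stabilizer of $\rho(\xi)$ lies in $W_{I_\tau}$, so
it fixes $y_\tau$, and hence $\xi$. This shows that $\Sigma$ is a
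$W$-complex.

For $\gamma$ adapted to $\sigma$, the limit $(y_\sigma)_\gamma$ is a base
point (see the proof of Proposition \ref{lift}), and it depends only on
$\tau=\sigma\cap\gamma^\perp$. So
\begin{equation}\label{glue}
(y_\sigma)_\gamma=t_{\tau\sigma}^{-1}\,y_\tau
\end{equation}
for a unique family $t$, which is a cocycle. By Proposition \ref{orbit}
(1), the isotropy group of $y_\sigma$ depends only on $\sigma$, since $N$
is the common kernel of the $V_{\lambda,I_\sigma}$,
$\lambda\in\sigma\cap\Lambda^+$. By Proposition \ref{regular}, an
equivariant morphism from $X$ to an affine $\gxg$-variety is the same thing
as a family of points of that variety, fixed by these isotropy groups and
satisfying (\ref{glue}). (Adapted $\gamma$ suffice, since $W_{I_\sigma}$
fixes $y_\sigma$.) By this universal property, $X$ and its points
$y_\sigma$ are determined by $(\Sigma^+,t)$, up to a unique isomorphism.

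Conversely, let $(\Sigma^+,t)$ be given. Choose non-empty finite sets
$F_\tau\subset\tau^0\cap\Lambda^+$, for $\tau\in\Sigma^+$, such that
$\bigcup_{\tau\preceq\sigma}F_\tau$ generates the monoid
$\sigma\cap\Lambda^+$ for each $\sigma$. In
$\bigoplus_\tau\bigoplus_{\lambda\in F_\tau}\End V_\lambda$, let $y_\sigma$
be the standard point with components
$t_{\tau\sigma}(\lambda)^{-1}p_{\lambda,I_\sigma}$ if $\tau\preceq\sigma$,
and $0$ otherwise. These points lie in distinct orbits, as their sets of
non-zero components differ. By Lemma \ref{cones} (1) and (3), the weights
of $\im y_\sigma$ generate the monoid $\sigma\cap\Lambda$. So $y_\sigma$
has cone $\sigma$ and a connected stabilizer in $T$. Lemma \ref{cones} (3),
(4) and the cocycle relation yield (\ref{glue}). Hence
$\bigcup_\sigma Gy_\sigma G$ is connected, and closed by Lemma
\ref{closure}. By Proposition \ref{orbit}, its seminormalization is a
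stable reductive variety, with data $(\Sigma^+,t)$.

Applying this to the dominant faces of one admissible cone $\sigma$, with
$t=1$, we obtain $X_\sigma$. If $X$ is any reductive variety, take a base
point $y_\sigma$ in its open orbit, and let the other $y_\tau$ be its
limits. Then $t=1$, so there is a unique isomorphism $X_\sigma\to X$
sending $x_\sigma$ to $y_\sigma$. Together with Lemma \ref{base}, this
proves (1). For arbitrary $X$, the universal property yields the morphisms
in (2). It also says that a morphism from $X$ is the same as a compatible
family of morphisms from the $X_\sigma$. This proves (2).
\end{proof}

\subsection{Forgetting the mirrors}\label{subsec:forget}

Finally, we measure the information carried by the mirrors of
$Y=X^{\diag T}$. If a $T$-orbit contains a fixed point of $s_\alpha$, then
its cone is stable under $s_\alpha$, so it contains a point
$y\in Z_\alpha$. Write $\langle\Lambda(y),\check\alpha\rangle=m\bZ$ with
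$m\geq0$. Since $s_\alpha\cdot(ty)=\check\alpha(\alpha(t))^{-1}ty$, the
point $ty$ is fixed by $s_\alpha$ if and only if $\alpha(t)^m=1$. If
$m\neq0$, then $\alpha\in\Lambda(y)$, so that $m$ is $1$ or $2$. Thus,
$Z_\alpha\cap Ty$ is the whole fixed point set of $s_\alpha$ in $Ty$,
unless $m=2$; in that case, it is one of the two $\ker\alpha$-orbits in
this set.

In particular, suppose that $m=2$ never occurs in $Y$. Then
$Z_\alpha=Y^{s_\alpha}$ for all $\alpha$. So the $WT$-variety $Y$
determines $X$, and $\Aut^{\gxg}(X)=\Aut^{WT}(Y)$, as stated in \cite{AB}.
Without this assumption, even the first conclusion may fail.

\begin{example}\label{ex:inj}
Let $G=\mathrm{PGL}_2\times\bG_m^2$. Then $\Lambda=\bZ^3$,
$\alpha=(1,0,0)$, and $s_\alpha$ changes the sign of the first coordinate.
Let $\sigma$ be the cone with rays $(0,1,0)$, $(1,1,1)$, $(0,0,1)$,
$(-1,1,1)$, in cyclic order. Take two copies of the normal toric variety
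with algebra $k[\sigma\cap\Lambda]$, and glue them by the identity along
the complement of the open orbit. We get a stable toric variety $Y$, where
$W$ acts on each copy.

For $\varepsilon=\pm1$, let $Z^\varepsilon$ consist of the fixed points of
$\check\alpha$, of the subset $(\alpha=1)$ of the first open orbit, and of
the subset $(\alpha=\varepsilon)$ of the second one. Each proper face of
$\sigma$ either lies in the wall, or has its relative interior on one side
of it. In particular, all limits along non-trivial one-parameter subgroups
of $\ker\alpha$ are fixed by $\check\alpha$. It follows that
$Z^\varepsilon$ is closed, and that $Z_{\pm\alpha}=Z^\varepsilon$ is a
system of mirrors.

Up to exchanging the copies, a $T$-equivariant automorphism of $Y$ acts on
them by elements $t_1,t_2\in T$. These agree on the four ray generators,
which span $\Lambda$; so $t_1=t_2$. Hence no automorphism sends $Z^1$ to
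$Z^{-1}$. By Theorem \ref{main}, there are two non-isomorphic stable
reductive varieties with the same $WT$-variety of fixed points $Y$.
\end{example}

\end{document}
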